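\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ue}{u_{\rm ext}}

\begin{document}

\title[Continuation of general blow-up solutions]{On continuation after blow-up time for $L^2$-critical gKdV equations beyond the stable regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the continuation of $H^1$ solutions of $\partial_tu+(u_{xx}+u^5)_x=0$ past a finite blow-up time, by means of the saturated equations $\partial_tu+(u_{xx}+u^5-\gamma u|u|^{q-1})_x=0$, $q>5$. Lan proved that the limit $\gamma\to0$ exists in the stable blow-up regime, for data close to the ground state $Q$ and decaying on the right. We prove this for every solution with slightly supercritical mass whose blow-up point goes to infinity, with no assumption on decay or on the form of the blow-up rate. The limit is unchanged when the data are also perturbed. This covers the minimal mass solution and the exotic solutions of Martel, Merle and Rapha\"el, for which nonuniqueness had been anticipated. We also obtain a result which is not perturbative and allows blow-up at a finite point: below an explicit mass threshold, the saturated solutions always converge along a subsequence to a global weak solution. In particular, all $H^1$ data with mass less than $(1+\sqrt{3/5})\int Q^2$ have a global weak solution. The main tool is a monotonicity formula in the direction opposite to Kato's.
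\end{abstract}

\maketitle

\section{Introduction}
\subsection{Setting of the problem}
We are concerned with the focusing $L^2$-critical gKdV equation
\begin{equation}\label{CP}\tag{gKdV}
\partial_tu+(u_{xx}+u^5)_x=0,\qquad u(0)=u_0\in H^1(\R).
\end{equation}
By Kenig, Ponce and Vega \cite{KPV}, it has a unique maximal solution $u\in\mathcal C([0,T),H^1)$, and $\|u_x(t)\|_{L^2}\to\infty$ as $t\to T$ if $T<\infty$. The mass and the energy
$$M(u)=\int u^2,\qquad E(u)=\frac12\int u_x^2-\frac16\int u^6$$
are conserved. The ground state $Q(x)=3^{1/4}\cosh^{-1/2}(2x)$ generates the soliton $Q(x-t)$ and satisfies
\begin{equation}\label{Q}
M_Q:=\int Q^2=\frac{\sqrt3\,\pi}2,\qquad \int (Q')^2=\frac12M_Q,\qquad \int Q^6=\frac32M_Q.
\end{equation}
Weinstein's inequality \cite{W}, $\int g^6\le3(M(g)/M_Q)^2\int g_x^2$, shows that blow-up requires $M(u_0)\ge M_Q$.

\subsection{Overview of the known blow-up regimes}
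\subsubsection{The blow-up profile}
Blow-up was first proved by Merle \cite{M1}. The following theorem is the only result on blow-up dynamics that our proofs use.

\begin{theorem}[{Blow-up profile, Theorem 1 and Lemmas 1, 2 in Martel--Merle \cite{MM}}]\label{TMM}
There is $\alpha_1>0$ with the following property. Assume that $M(u_0)<M_Q+\alpha_1$ and $T<\infty$. Then, after replacing $u$ by $-u$ if necessary, there are $C^1$ functions $\lambda(t)>0$ and $x(t)$, defined for $t$ close to $T$, such that
$$\varepsilon(t,y)=\lambda^{1/2}(t)\,u(t,\lambda(t)y+x(t))-Q(y)$$
is bounded in $H^1$ and, as $t\to T$,
\begin{equation}\label{MMc}
\varepsilon(t)\rightharpoonup0\ \text{ in }H^1,\qquad \lambda(t)\|u_x(t)\|_{L^2}\sim1,\qquad \lambda^2(t)\,x'(t)\to1.
\end{equation}
\end{theorem}

The last limit follows from the first one and \cite[Lemma 2 (iii)]{MM}; see also \cite[Section 1.1]{MP2}. By \eqref{MMc}, we have $x(t)\to+\infty$ if and only if
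\begin{equation}\label{inf}
\int_0^T\|u_x(t)\|_{L^2}^2\,dt=+\infty.
\end{equation}
This is called \emph{infinite point blow-up}. Otherwise $x(t)$ has a finite limit.

\subsubsection{Stable and exotic regimes}
Martel, Merle and Rapha\"el \cite{MMR1} considered data $u_0=Q+\varepsilon_0$ with $\varepsilon_0$ small in $H^1$ and $\int_{x>0}x^{10}\varepsilon_0^2<1$. A solution of this class which blows up while staying close to the solitons has $\|u_x(t)\|_{L^2}\sim(T-t)^{-1}$, and there is a small $u^*\in H^1$ such that
\begin{equation}\label{res}
u(t)-\frac1{\lambda^{1/2}(t)}Q\Big(\frac{\cdot-x(t)}{\lambda(t)}\Big)\to u^*\quad\text{in }L^2,\quad\text{as }t\to T.
\end{equation}
We call this the \emph{stable regime}.

Without the weighted condition there is no classification, and many other behaviors occur. There is a minimal mass blow-up solution \cite{MMR2}, which has the rate $(T-t)^{-1}$. Every rate $(T-t)^{-\nu}$ with $\nu>1/2$ occurs arbitrarily close to $Q$, by \cite{MMR3} and Manatova \cite{Ma}. All these solutions satisfy \eqref{inf}. Finite point blow-up was discovered by Martel and Pilod \cite{MP1,MP2}, with $\nu=2/5$ and $3/7<\nu<1/2$.

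\subsection{The saturated equation}
For $q>5$ and $\gamma\ge0$, set $f_\gamma(s)=s^5-\gamma s|s|^{q-1}$ and consider
\begin{equation}\label{CPG}\tag{gKdV$_\gamma$}
\partial_tU+(U_{xx}+f_\gamma(U))_x=0.
\end{equation}
This equation conserves the mass and the energy $E_\gamma(U)=\int e_\gamma(U)$, where
$$e_\gamma(U)=\frac12U_x^2-\frac16U^6+\frac\gamma{q+1}|U|^{q+1}.$$
For $\gamma>0$ its $H^1$ solutions are global. One may therefore try to continue a blow-up solution by letting $\gamma\to0$, as Merle \cite{M2} did for the Schr\"odinger equation. The candidate for the limit is
\begin{equation}\label{ext}
\ue(t)=\begin{cases}u(t)&\text{for }0\le t<T,\\ v(t)&\text{for }t\ge T,\end{cases}
\end{equation}
where $v$ solves \eqref{CP} with $v(T)=u^*$.

We call $w$ a \emph{weak solution} on $[0,T_1)$ if $w:[0,T_1)\to L^2$ is weakly continuous, $w\in L^5_{\rm loc}([0,T_1)\times\R)$, and for all $z\in C_0^\infty(\R^2)$ and $t<T_1$,
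\begin{equation}\label{weak}
\int w(t)z(t)-\int u_0z(0)=\int_0^t\!\!\int\big(wz_t+wz_{xxx}+w^5z_x\big).
\end{equation}

\begin{theorem}[{Continuation in the stable regime, Lan \cite{L}}]\label{TL}
Let $u$ be in the stable regime, and let $u_\gamma$ solve \eqref{CPG} with $u_\gamma(0)=u_0$. Then $u_\gamma\to\ue$ in $\mathcal C([0,T_0],L^2(|x|<R))$ as $\gamma\to0$, for all $T_0,R>0$, and $\ue$ is a global weak solution.
\end{theorem}

To our knowledge, this is the only previous continuation result for \eqref{CP}. Its proof tracks the soliton part of $u_\gamma$ for all times, using the classification of the saturated flow in \cite{L3}. It depends on the weighted condition in an essential way.

\subsection{Main results}
An \emph{approximating sequence} for $u_0$ is a sequence of solutions $u_n\in\mathcal C([0,\infty),H^1)$ of \eqref{CPG}, with a fixed $q>5$ and $\gamma=\gamma_n\ge0$, such that
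$$\gamma_n\to0,\qquad u_n(0)\to u_0\ \text{ in }H^1.$$
The value $\gamma_n=0$ is allowed whenever $u_n$ is global. For a time interval $I$ we use the scaling invariant norms
$$\|g\|_{S(I)}=\|g\|_{L^5_xL^{10}_t(\R\times I)},\qquad \|g\|_{X(I)}=\sup_{t\in I}\|g(t)\|_{L^2}+\|g\|_{S(I)}.$$

\begin{theorem}[Continuation of infinite point blow-up]\label{MT}
There is a universal constant $\alpha^*\in(0,\alpha_1)$ such that the following holds. Let $u_0\in H^1$ with $M(u_0)<M_Q+\alpha^*$. Assume that $T<\infty$ and that \eqref{inf} holds.
\begin{enumerate}
\item There is $u^*\in L^2$ with $M(u^*)=M(u_0)-M_Q$ such that \eqref{res} holds, up to the sign of $Q$. The $L^2$ solution $v$ with $v(T)=u^*$ is global.
\item For every $q>5$, every approximating sequence and all $T_0,R>0$,
\begin{equation}\label{conv}
\big\|\one_{x<R}\,(u_n-\ue)\big\|_{X([0,T_0])}\to0\quad\text{as }n\to\infty.
\end{equation}
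\item The function $\ue$ is a global weak solution, and it is continuous in time with values in $L^2(x<R)$ for every $R$.
\end{enumerate}
\end{theorem}

The smallness of $u^*$ matters only in the first statement.

\begin{theorem}[Continuation for arbitrary mass]\label{MT2}
Let $u_0\in H^1$ and $T<\infty$. Assume that there is $u^*\in L^2$ with $M(u^*)=M(u_0)-M_Q$ such that $u(t)\to u^*$ in $L^2(x<R)$ as $t\to T$, for every $R$. Let $v$ be the maximal $L^2$ solution with $v(T)=u^*$, and let $(T^-,T^+)$ be its lifespan. Then \eqref{conv} holds for every approximating sequence, all $R$ and all $T_0<T^+$. Moreover, $\ue$ is a weak solution on $[0,T^+)$.
\end{theorem}

Our last result assumes nothing about the way in which $u$ blows up. Set
\begin{equation}\label{Mstar}
M^*=M^*(q)=\min\bigg\{1+\sqrt{\frac35},\ \sqrt{\frac{q-3}{q-5}}\bigg\}\,M_Q.
\end{equation}

\begin{theorem}[Global weak solutions below an explicit mass]\label{MT3}
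Let $q>5$ and $u_0\in H^1$ with $M(u_0)<M^*(q)$ and $T<\infty$. Every approximating sequence has a subsequence converging to a global weak solution $w$, with $w=u$ on $[0,T)$. The convergence is weak in $L^2$ at each time, and strong in $L^p_{\rm loc}([0,\infty)\times\R)$ for $p<6$. Moreover, there is $T^*\in[T,+\infty]$ such that:
\begin{enumerate}
\item We have $w\in L^2_{\rm loc}([0,T^*),H^1)$. There is a relatively closed set $\Sigma\subset[0,T^*)$ with zero $\frac13$-dimensional Hausdorff measure such that, on each component of $[0,T^*)\setminus\Sigma$, $w$ is an $H^1$ solution of mass $M(u_0)$.
\item If $T^*<\infty$, then $M(w(t))\le M(u_0)-M_Q$ for all $t\ge T^*$. If in addition $M(u_0)<M_Q+\alpha(q)$, for a suitable $\alpha(q)>0$, then $w$ is a strong $L^2$ solution on $[T^*,\infty)$.
\end{enumerate}
\end{theorem}

\noindent{\it Comments on Theorems \ref{MT}--\ref{MT3}:}

{\it 1. Comparison with Theorem \ref{TL}.} In the stable regime, \eqref{res} holds with $x(t)\to+\infty$ and $v$ is global, so we recover Theorem \ref{TL}. Even there, \eqref{conv} gives more: it holds on half-lines, it includes the critical space-time norm, and it allows any perturbation of the data which vanishes in $H^1$.

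{\it 2. The unstable regimes.} In the fourth comment on the main theorem of \cite{L}, Lan raised the problem of continuing the solutions of \cite{MMR2,MMR3}, and suggested that the limit might not be unique. Theorem \ref{MT} shows that it exists and is unique, for these solutions and for those of \cite{Ma}. For the minimal mass solution, oriented so as to blow up forward in time, $u^*=0$ and the continuation is zero. This applies also to the unsaturated solutions with data $(1-\frac1n)u_0$. For the Schr\"odinger equation, by contrast, the phase can be lost at the blow-up time \cite{M6,MRS}.

{\it 3. Quantization of the mass.} Theorem \ref{MT} (1) is an analogue of a theorem of Merle and Rapha\"el \cite{MR} for the Schr\"odinger equation. For \eqref{CP}, it seems to have been known only in the stable regime and for specially constructed solutions. We do not claim that $u^*\in H^1$.

{\it 4. Global weak solutions.} Taking $q=11/2$ in Theorem \ref{MT3}, we see that every $u_0\in H^1$ with $M(u_0)<(1+\sqrt{3/5})M_Q\approx1.77M_Q$ has a global weak solution. In particular, every finite time blow-up solution in this range has a weak $L^2$ limit as $t\to T$.

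{\it 5. Finite point blow-up.} Theorem \ref{MT3} provides a continuation of the solutions of \cite{MP1,MP2}. In that case we do not know whether $T^*=T$, or whether the limit depends on the subsequence.

{\it 6. On the proof.} We do not describe $u_n$ near the soliton. We only show that a mass $M_Q$ which has gone far to the right cannot come back. Kato's identity \cite{Ka} implies that the mass to the right of a region containing little mass is almost nonincreasing; this is the monotonicity used in \cite{MM0,M1}. Proposition \ref{PR} shows that it is almost \emph{nondecreasing} when it is slightly below $M_Q$, by comparing the mass current with the energy density. A different comparison of currents was used by Tao \cite{T} in the defocusing case. The perturbation argument in Proposition \ref{PS} is modeled on \cite{KKSV}. The construction of weak solutions from local smoothing goes back to \cite{Ka}, and the description of $\Sigma$ follows the arguments of Leray \cite{Le} and Scheffer \cite{Sc} for the Navier--Stokes equations.

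\subsection{Notation}
For a bounded interval $J$, we denote by $kJ$ the concentric interval of length $k|J|$. We fix a smooth function $\phi$ with $\phi=0$ on $(-\infty,0]$, $\phi=1$ on $[1,\infty)$ and $\phi'>0$ on $(0,1)$. For $J=(a,a+L)$ we set
$$\phi_J(x)=\phi\Big(\frac{x-a}L\Big),\qquad \chi_J=1-\phi_J.$$
The mass current is
$$j_\gamma(U)=-3U_x^2+\frac53U^6-\frac{2q\gamma}{q+1}|U|^{q+1}.$$

\section{Estimates for the perturbed and unperturbed equations}\label{S2}

\subsection{The Cauchy problem}\label{S21}
We first recall some standard facts. If $z_t+z_{xxx}=F_x+G$ on $I\times\R$ and $t_0\in I$, then by \cite{KPV} and \cite[Lemma 2.1]{KKSV},
\begin{equation}\label{lin}
\|z\|_{X(I)}\lesssim\|z(t_0)\|_{L^2}+\|F\|_{L^1_xL^2_t}+\|G\|_{L^1_tL^2_x}.
\end{equation}
Note that $\|g^5\|_{L^1_xL^2_t}=\|g\|_S^5$.

A (strong) \emph{$L^2$ solution} of \eqref{CP} is a solution of the Duhamel equation which lies in $\mathcal C(I,L^2)\cap S(I)$ for compact $I$. Each $L^2$ datum generates a unique maximal $L^2$ solution. Its lifespan is open, and is $\R$ for small data \cite{KPV}, \cite[Theorem 1.3]{KKSV}. A weak solution belonging to $S(I)$ is an $L^2$ solution on $I$, by \eqref{lin} and uniqueness for the linear equation.

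The $H^1$ theory of \cite{KPV0,KPV} applies to \eqref{CPG} uniformly in $\gamma\in[0,1]$. Indeed, $f_\gamma$ is bounded in $C^3_{\rm loc}$ and $f_\gamma'(0)=0$, so that $\|f_\gamma(U)_x\|_{L^2_tH^1_x}$ is controlled on bounded time intervals by the norms of $U$ in $L^\infty_tH^1_x\cap L^2_xL^\infty_t$, of $U_x$ in $L^4_tL^\infty_x$ and of $U_{xx}$ in $L^\infty_xL^2_t$. Thus there is $\tau=\tau(q,K)>0$ such that
\begin{equation}\label{lwp}
\|U(0)\|_{H^1}\le K\quad\Longrightarrow\quad\sup_{|t|\le\tau}\|U(t)\|_{H^1}+\|U\|_{S([-\tau,\tau])}\le C(q,K),
\end{equation}
and $U$ depends continuously on $(\gamma,U(0))$ in these norms. In particular, an approximating sequence satisfies
\begin{equation}\label{before}
u_n\to u\quad\text{in }\mathcal C([0,t_0],H^1)\cap S([0,t_0]),\quad\text{for all }t_0<T.
\end{equation}

Every $H^1$ solution of \eqref{CPG} satisfies Kato's identity
\begin{equation}\label{kato}
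\frac d{dt}\int U^2\varphi=\int j_\gamma(U)\varphi_x+\int U^2(\varphi_t+\varphi_{xxx})
\end{equation}
for weights $\varphi(t,x)$ which are $C^1$ in $t$ and smooth in $x$, and are bounded together with their derivatives.

Next we bound the saturating term. For $\gamma>0$ we have $\frac16s^6\le\frac\gamma{q+1}|s|^{q+1}+C\gamma^{-\frac4{q-5}}s^2$. Hence $\|U_x\|^2_{L^2}\le2E_\gamma(U)+C\gamma^{-\frac4{q-5}}M(U)$. Since $\|U\|_{L^\infty}^4\le M(U)\|U_x\|_{L^2}^2$, the conditions $M(U)\le K$ and $\gamma^{\frac4{q-5}}E_\gamma(U)\le1$ imply
\begin{equation}\label{theta}
\gamma\|U\|_{L^\infty}^{q-5}\le\Theta
\end{equation}
with $\Theta=\Theta(q,K)$. Under \eqref{theta} we have $|f_\gamma(U)|\le(1+\Theta)|U|^5$. Moreover, for any function $V$, the bound $|U|\le2\max\{|U-V|,|V|\}$ gives
\begin{equation}\label{pt}
|f_\gamma(U)-V^5|\lesssim_\Theta V^4|U-V|+|U-V|^5+\min\{\Theta,\gamma|2V|^{q-5}\}\,|V|^5.
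\end{equation}
By \eqref{pt} and dominated convergence, an approximating sequence satisfies
\begin{equation}\label{nl}
u_n\to w\ \text{ in }L^5_{\rm loc}\quad\Longrightarrow\quad f_{\gamma_n}(u_n)\to w^5\ \text{ in }L^1_{\rm loc}.
\end{equation}

\subsection{A weighted Gagliardo--Nirenberg inequality}
Weighted inequalities of the following kind appear in \cite{M1}. We need one with an almost sharp constant.

\begin{lemma}\label{LGN}
Let $0<m<m'$ and $0<r\le\infty$. Let $\omega\ge0$ be a $C^2$ function, bounded together with two derivatives, and let $\Omega=\{\omega>0\}$. If $g\in H^1$ satisfies $\int_{J\cap\Omega}g^2\le m$ for all intervals $J$ with $|J|\le r$, then
$$\int g^6\omega\le3\Big(\frac{m'}{M_Q}\Big)^2\int g_x^2\omega+C(m,m')\big(\|\omega''\|_{L^\infty}+r^{-2}\|\omega\|_{L^\infty}\big)\int_\Omega g^2.$$
\end{lemma}

\begin{proof}
Suppose first that $r=\infty$. Let $p=\pi/(m+m')$ and
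$$\theta(x)=p\Big(2\int_{\Omega\cap(-\infty,x)}g^2-m\Big).$$
Then $|\theta|\le pm<\pi/2$ and $\theta'=2pg^2$ on $\Omega$. Expanding the square and integrating the cross term by parts, we get
$$0\le\int(g_x+pg^3\tan\theta)^2\omega=\int g_x^2\omega-p^2\int g^6\omega-\frac p2\int g^4\omega'\tan\theta .$$
Since $\omega\ge0$ on $\R$, we have $(\omega')^2\le2\|\omega''\|_{L^\infty}\omega$. Therefore
$$\int g^4|\omega'|\le\Big(2\|\omega''\|_{L^\infty}\int_\Omega g^2\Big)^{1/2}\Big(\int g^6\omega\Big)^{1/2}.$$
By \eqref{Q}, $p^{-2}<3(m'/M_Q)^2$, and Young's inequality gives the result.

If $r<\infty$, take $\zeta\in C_0^\infty(-1,1)$ with $\zeta\ge0$ and $\sum_{k\in\mathbb Z}\zeta(\cdot-k)=1$. Apply the first case to $\omega_k=\omega\,\zeta(2x/r-k)$ and sum over $k$. The supports have bounded overlap, and $\|\omega_k''\|_{L^\infty}\lesssim\|\omega''\|_{L^\infty}+r^{-2}\|\omega\|_{L^\infty}$.
\end{proof}

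Taking $\omega=\phi_J'$ and $r=\infty$, we obtain the usual monotonicity in an explicit range. If $\int_Jg^2\le m<\sqrt{3/5}\,M_Q$, then for all $\gamma\ge0$,
\begin{equation}\label{mono}
\int j_\gamma(g)\phi_J'+\int g^2\phi_J'''\le-c\int g_x^2\phi_J'+\frac C{|J|^3}\int_Jg^2,
\end{equation}
where $c,C>0$ depend only on $m$.

\subsection{The reverse monotonicity formula}

\begin{proposition}\label{PR}
Let $M_Q<M_1<M^*$, $0<\delta\le M_Q/20$, $0<r\le1$ and $K,\tau>0$. There are $\sigma_0,L_0>0$, depending only on these numbers and on $q$, with the following property. Let $\gamma\ge0$, and let $U$ be an $H^1$ solution of \eqref{CPG} on $[t_0,t_1]$, with $t_1-t_0\le\tau$, $M(U)\le K$ and $E_\gamma(U)\le K$. Let $L\ge L_0$, $0\le\sigma\le\sigma_0$, $a_0\in\R$ and
$$a(t)=a_0+\sigma\int_{t_0}^t\|U_x(s)\|_{L^2}^2\,ds.$$
Assume that $\int_{x>a_0+L}U^2(t_0)\ge M_Q-\delta$, and that
\begin{equation}\label{H}
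\int_{J\cup(a(t),\infty)}U^2(t)\le M_1
\end{equation}
for all $t\in[t_0,t_1]$ and all intervals $J$ with $|J|\le r$. Then
$$\int_{x>a(t)}U^2(t)\ge M_Q-2\delta\quad\text{for all }t\in[t_0,t_1].$$
\end{proposition}

\begin{proof}
\noindent{\bf Step 1. The weight.}
Choose $0<m<M_Q$ and $0<\kappa<1/4$ such that $(1-4\kappa)m>M_Q-\delta$. Since $M_1<\frac95M_Q$, we have
\begin{equation}\label{num}
M_1-m<m,\qquad M_1-M_Q+\delta<M_Q-2\delta.
\end{equation}
Take $\omega_0\in C_0^\infty(0,1)$ with $0\le\omega_0\le1$ and $\omega_0=1$ on $[\kappa,1-\kappa]$. Let $h=(\int\omega_0)^{-1}\in[1,2]$ and $\psi(y)=h\int_{-\infty}^y\omega_0$. Then $\psi\le4\kappa$ for $y\le2\kappa$, and $\psi\ge1-4\kappa$ for $y\ge1-2\kappa$. For $L\ge1/\kappa$, set
$$y=\frac{x-a(t)}L,\qquad \omega=\omega_0(y),\qquad N(t)=\int U^2(t,x)\psi(y)\,dx.$$
We claim that there are $c\in(0,1]$ and $C>0$, independent of $L$, $\sigma$, $\gamma$ and $U$, such that
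\begin{equation}\label{claim}
M_Q-2\delta\le N(t)\le M_Q-\delta\quad\Longrightarrow\quad\int j_\gamma(U)\,\omega\ge c\int U_x^2-C.
\end{equation}

\noindent{\bf Step 2. Proof of \eqref{claim}.}
Suppose first that $\int_JU^2\le m$ whenever $|J|\le r$. Lemma \ref{LGN} with weight $1$ and $m<m'<M_Q$, together with $E_\gamma(U)\le K$, gives
$$\int\big(U_x^2+U^6+\gamma|U|^{q+1}\big)\le C.$$
So \eqref{claim} holds in this case.

Otherwise there is an interval $J_0$ with $|J_0|\le r$ and $\int_{J_0}U^2>m$. In the variable $y$ its length is at most $\kappa$. If $J_0\subset\{y\ge1-2\kappa\}$, then $N\ge(1-4\kappa)m>M_Q-\delta$. If $J_0\subset\{y\le2\kappa\}$, then \eqref{H} and \eqref{num} give
$$N\le M_1-\int_{J_0}U^2(1-\psi)\le M_1-(1-4\kappa)m<M_Q-2\delta.$$
Both cases are excluded in \eqref{claim}. Hence $\omega=1$ on $J_0$.

We now use the identity $j_\gamma+2qe_\gamma=(q-3)U_x^2-\frac{q-5}3U^6$, which yields
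\begin{equation}\label{id}
\int j_\gamma(U)\omega=\int\Big((q-3)U_x^2-\frac{q-5}3U^6\Big)\omega+2q\int e_\gamma(U)(1-\omega)-2qE_\gamma(U).
\end{equation}
The mass of $U$ in $\{\omega>0\}$ is at most $M_1$. For $M_1<m'<M^*$ we have $(q-5)(m'/M_Q)^2<q-3$, by \eqref{Mstar}. So Lemma \ref{LGN} bounds the first term on the right of \eqref{id} from below by $c\int U_x^2\omega-C$.

The set $\{1-\omega>0\}$ does not meet $J_0$, and $J_0\subset(a(t),\infty)$. By \eqref{H} and \eqref{num}, every interval $J$ with $|J|\le r$ therefore satisfies
$$\int_{J\cap\{1-\omega>0\}}U^2\le M_1-m<m<M_Q.$$
So Lemma \ref{LGN}, with weight $1-\omega$, bounds the second term from below by $c\int U_x^2(1-\omega)-C$. This proves \eqref{claim}.

\smallskip
\noindent{\bf Step 3. Conclusion.}
By \eqref{kato},
$$LN'=h\int j_\gamma(U)\omega-h\sigma\|U_x\|_{L^2}^2\int U^2\omega+\frac1{L^2}\int U^2\psi'''(y).$$
Let $\sigma_0=c/M_1$. Then \eqref{claim} gives $N'\ge-C/L$ whenever $M_Q-2\delta\le N\le M_Q-\delta$. If $L_0>C\tau/\delta$, the function $N$ cannot cross this interval downwards in time $\tau$. Since $N(t_0)\ge M_Q-\delta$, we get $N\ge M_Q-2\delta$ on $[t_0,t_1]$.
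\end{proof}

\begin{corollary}[Escape of the mass]\label{CE}
Assume $M(u_0)<M^*$ and $T<\infty$. Let $(u_n)$ be an approximating sequence and $Y_n(t)=\int_0^t\|\partial_xu_n\|_{L^2}^2$. For $0<\delta\le M_Q/20$ and $T_0>0$, there are $\sigma,A>0$ such that, for $n$ large,
\begin{equation}\label{esc}
\int_{x>\sigma Y_n(t)-A}u_n^2(t)\ge M_Q-2\delta\quad\text{for all }t\in[0,T_0].
\end{equation}
The same estimate holds for $u$ on $[0,T)$, with $\int_0^t\|u_x\|_{L^2}^2$ in place of $Y_n(t)$.
\end{corollary}

\begin{proof}
Take $M(u_0)<M_1<M^*$ and $r=1$, so that \eqref{H} is automatic for $n$ large. Since $M(u_0)\ge M_Q$, we have $\int_{x>-L}u_0^2>M_Q-\delta$ for $L$ large. Apply Proposition \ref{PR} with $a_0=-2L$ and $\sigma=\sigma_0$.
\end{proof}

\subsection{Estimates in a region of small mass flux}
The next lemma allows us to cut off the escaping part of the solution, with errors that are small in critical norms.

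\begin{lemma}\label{LB}
For $\Theta\ge0$ there are $\epsilon_1,C_1>0$ with the following property. Let $U$ be an $H^1$ solution of \eqref{CPG} satisfying \eqref{theta} on a compact interval $I$. Let $J$ be an open interval of length $2\rho$, with $|I|\le\rho^3$. Assume that $0<\epsilon\le\epsilon_1$ and
\begin{equation}\label{buf}
\Big|\int_{x>b}U^2(t)-M_Q\Big|\le\epsilon^2\quad\text{for all }b\in4J,\ t\in I.
\end{equation}
Then $(\partial_t+\partial_x^3)(\chi_JU)+(\chi_Jf_\gamma(U))_x=F_x+G$ on $I\times\R$, where
$$\|\one_JU\|_{S(I)}+\|F\|_{L^1_xL^2_t}+\|G\|_{L^1_tL^2_x}\le C_1\epsilon.$$
\end{lemma}

\begin{proof}
\noindent{\bf Step 1. The error terms.}
By \eqref{buf}, $\int_{4J}U^2\le2\epsilon^2$. The quantity $\int U^2\phi_{4J}$ is an average of $\int_{x>b}U^2$ over $b\in4J$, so it varies by at most $2\epsilon^2$ on $I$. Since $\phi_{4J}'\gtrsim\rho^{-1}$ on $2J$, \eqref{kato} and \eqref{mono} give
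$$\int_I\int_{2J}U_x^2\lesssim\rho\epsilon^2.$$
From $\|U\|^2_{L^\infty(2J)}\lesssim\epsilon\|U_x\|_{L^2(2J)}+\rho^{-1}\epsilon^2$ we then get $\int_I\|U^5\|_{L^2(2J)}\,dt\lesssim\rho\epsilon^5$.

Let $\chi$ be smooth, with $\chi'=0$ outside $2J$ and $|\chi^{(k)}|\lesssim\rho^{-k}$ for $k\le3$. Then
\begin{equation}\label{cut}
(\partial_t+\partial_x^3)(\chi U)+(\chi f_\gamma(U))_x=F_x+G,\qquad F=3\chi'U_x,\quad G=\chi'f_\gamma(U)+\chi'''U.
\end{equation}
By the above bounds,
$$\|F\|_{L^1_xL^2_t}\lesssim\|\chi'\|_{L^2}\|U_x\|_{L^2(I\times2J)}\lesssim\epsilon,\qquad\|G\|_{L^1_tL^2_x}\lesssim\epsilon.$$
The choice $\chi=\chi_J$ gives the stated bounds on $F$ and $G$.

\smallskip
\noindent{\bf Step 2. Induction on the scale.}
Now take $\chi$ supported in $2J$ and equal to $1$ on $J$. By \eqref{lin} and \eqref{cut},
\begin{equation}\label{rec}
\|\one_JU\|_{S(I)}\le C\epsilon+C\|\one_{2J}U\|_{S(I)}^5,\qquad C=C(\Theta).
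\end{equation}
Let $\rho_k=2^{-k}\rho$. Let $\beta_k$ be the supremum of $\|\one_{J'}U\|_{S(I')}$ over all pairs of intervals such that
$$|J'|=2\rho_k,\qquad4J'\subset4J,\qquad I'\subset I,\qquad|I'|\le\rho_k^3.$$
Each such pair satisfies the assumptions of the lemma, hence \eqref{rec}. Cutting $2J'$ into four equal parts and $I'$ into eight produces $32$ pairs which are admissible for $k+1$. Thus
$$\beta_k\le C\epsilon+C(32\beta_{k+1})^5.$$
On the other hand, $\beta_k\lesssim\|U\|_{L^\infty(I\times\R)}\rho_k^{1/2}\to0$ as $k\to\infty$. Choose $\epsilon_1$ so small that $(64C\epsilon_1)^5\le\epsilon_1$. Then downward induction gives $\beta_k\le2C\epsilon$ for all $k$, and the case $k=0$ completes the proof.
\end{proof}

\section{Continuation after blow-up time}\label{S3}

\subsection{Stability to the left of the escaping mass}

\begin{proposition}\label{PS}
Let $v$ be an $L^2$ solution of \eqref{CP} on a compact interval $I$, and let $K>0$. There are $\epsilon_0,C_0>0$ such that, for all $0<\epsilon\le\epsilon_0$ and $E_0>0$, there are $L_1,\gamma_1>0$ with the following property. Let $L\ge L_1$ and $0\le\gamma\le\gamma_1$. Let $U$ be an $H^1$ solution of \eqref{CPG} on $[t_0,t_1]\subset I$, with $M(U)\le K$, $E_\gamma(U)\le E_0$ and
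\begin{equation}\label{init}
\|U(t_0)-v(t_0)\|_{L^2(x<11L)}\le\epsilon,\qquad\Big|\int_{x>11L}U^2(t_0)-M_Q\Big|\le\epsilon^2.
\end{equation}
Then
\begin{equation}\label{stab}
\|\one_{x<5L}(U-v)\|_{X([t_0,t_1])}\le C_0\epsilon.
\end{equation}
If $v=0$, then $\epsilon_0$ and $C_0$ depend only on $q$ and $K$.
\end{proposition}

\begin{proof}
Set $M_1=(M_Q+M^*)/2$, and define $\eta>0$ by $10\eta^2=M_1-M_Q$. Note that $\eta^2<M_Q/20$. We require $\epsilon_0\le\eta/2$. Since $v(I)$ is compact in $L^2$, there is $r\in(0,1]$ such that $\|v(t)\|_{L^2(J)}\le\eta$ for all $t\in I$ and all intervals with $|J|\le r$.

Take $\gamma_1$ so small that \eqref{theta} holds with $\Theta=\Theta(q,K)$. By compactness and dominated convergence, for $L_1$ large and $\gamma_1$ small we also have
\begin{equation}\label{tail}
\|\one_{x>L}\,v\|_{X(I)}\le\epsilon,\qquad\big\|\min\{\Theta,\gamma|2v|^{q-5}\}\,v^5\big\|_{L^1_xL^2_t(\R\times I)}\le\epsilon.
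\end{equation}
We will increase $L_1$ further below. Let $t_2\in(t_0,t_1]$ be the largest time such that
\begin{equation}\label{boot}
\|U(t)-v(t)\|_{L^2(x<2L)}\le\eta\quad\text{for all }t\in[t_0,t_2].
\end{equation}

\noindent{\bf Step 1. The mass on the right.}
Let $t\in[t_0,t_2]$. By \eqref{tail} and \eqref{boot}, the mass of $U(t)$ in $(L,2L)$ is at most $4\eta^2<M_Q/5$. We use \eqref{kato} and \eqref{mono} with the weight $\phi_{(L,2L)}$, and then \eqref{init} and \eqref{tail}. This gives
\begin{equation}\label{up}
\int_{x>2L}U^2(t)\le\int_{x>L}U^2(t_0)+\frac{C|I|}{L^3}\le M_Q+6\epsilon^2.
\end{equation}
Consequently, for $|J|\le r$,
$$\int_{J\cup(10L,\infty)}U^2(t)\le\int_{J\cap\{x<2L\}}U^2(t)+\int_{x>2L}U^2(t)\le4\eta^2+M_Q+6\epsilon^2\le M_1.$$
Thus Proposition \ref{PR} applies with $\sigma=0$, $a_0=10L$ and $\delta=\epsilon^2$, and gives
\begin{equation}\label{low}
\int_{x>10L}U^2(t)\ge M_Q-2\epsilon^2.
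\end{equation}

\noindent{\bf Step 2. The solution on the left.}
Let $J=(5L,7L)$, so that $4J=(2L,10L)$. By \eqref{up} and \eqref{low}, Lemma \ref{LB} applies on $[t_0,t_2]$ with $3\epsilon$ in place of $\epsilon$, provided that $3\epsilon_0\le\epsilon_1$ and $L_1^3\ge|I|$. The function $d=\chi_JU-v$ satisfies $\|d(t_0)\|_{L^2}\le2\epsilon$ and
$$d_t+d_{xxx}=(F-H)_x+G,\qquad H=\chi_Jf_\gamma(U)-v^5.$$
For $x>5L$ we have $|H|\lesssim\one_J|U|^5+|v|^5$. This part is $O(\epsilon^5)$ in $L^1_xL^2_t$, by Lemma \ref{LB} and \eqref{tail}. For $x<5L$ we have $d=U-v$, and we estimate $H$ by \eqref{pt} and \eqref{tail}. Hence \eqref{lin} gives, for every $I'=[s,s']\subset[t_0,t_2]$,
$$\|d\|_{X(I')}\le C_2\Big(\|d(s)\|_{L^2}+\epsilon+\|v\|_{S(I')}^4\|d\|_{S(I')}+\|d\|_{S(I')}^5\Big),$$
with $C_2=C_2(q,K)$.

Divide $I$ into $N$ intervals on each of which $C_2\|v\|_S^4\le1/4$. If $v=0$, take $N=1$. Let $I'=[s,s']$ be the intersection of one of them with $[t_0,t_2]$. A continuity argument gives
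$$\|d\|_{X(I')}\le2C_2(\|d(s)\|_{L^2}+\epsilon),$$
provided that the right-hand side is small in terms of $C_2$. Iterating $N$ times, we find $\|d\|_{X([t_0,t_2])}\le C_0\epsilon$ for $\epsilon\le\epsilon_0$, where $C_0$ and $\epsilon_0$ depend only on $q$, $K$ and $N$.

Finally we require $C_0\epsilon_0\le\eta/2$. Then \eqref{boot} is strictly improved, so $t_2=t_1$, and \eqref{stab} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MT2}]
Let $T<T_0<T^+$ and $I=[T',T_0]$, where $\max\{0,T^-\}<T'<T$. We use Proposition \ref{PS} with $K=M(u_0)+1$ and $E_0=|E(u_0)|+1$. Given $R$ and $\epsilon\le\epsilon_0$, choose $L\ge\max\{L_1,R\}$ such that $\int_{x>11L}(u^*)^2<\epsilon^2$. By our assumptions and the conservation of mass, as $t\to T$,
$$\|u(t)-v(t)\|_{L^2(x<11L)}\to0,\qquad\int_{x>11L}u^2(t)\to M_Q+\int_{x>11L}(u^*)^2.$$
Hence there is $t_0\in(T',T)$ at which $u$ satisfies \eqref{init} with strict inequalities. By \eqref{before}, so does $u_n$ for $n$ large.

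We apply \eqref{stab} to $u_n$ on $[t_0,T_0]$, and to $u$ on $[t_0,t_1]$ for every $t_1<T$. Since $\ue=v$ on $[T,T_0]$, we obtain
$$\limsup_{n\to\infty}\|\one_{x<R}(u_n-\ue)\|_{X([t_0,T_0])}\le2C_0\epsilon.$$
By \eqref{before}, the same bound holds on $[0,T_0]$. As $\epsilon$ is arbitrary, \eqref{conv} follows.

In particular, $\ue$ is continuous with values in $L^2(x<R)$. It is bounded in $L^2$ on $[0,T_0]$, so it is weakly continuous in $L^2$. Also, \eqref{conv} implies that $u_n\to\ue$ in $L^5_{\rm loc}$. By \eqref{nl} we may pass to the limit in the weak formulation of \eqref{CPG}, which gives \eqref{weak}.
\end{proof}

\subsection{Quantization of the mass}

\begin{proof}[Proof of Theorem \ref{MT}]
Recall that $x(t)\to+\infty$, by \eqref{inf}. So (1) implies the assumptions of Theorem \ref{MT2} with $T^+=\infty$, and then (2) and (3) follow. It remains to prove (1). This statement involves only $\gamma=0$. We may therefore use Section \ref{S2} with $q=6$ and $\Theta=0$, and all conditions on $\alpha^*$ will be universal. We assume that no change of sign is needed in Theorem \ref{TMM}.

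\smallskip
\noindent{\bf Step 1. Convergence on half-lines.}
Let $R>0$ and $J=(R,R+2)$. By \eqref{inf} and Corollary \ref{CE} with $2\delta=\alpha^*$, there is $t_0\in(T-1,T)$ such that $u$ satisfies \eqref{buf} on $[t_0,T)$ with $\epsilon^2=\alpha^*$. The function $z=\chi_Ju$ satisfies $\|z(t_0)\|_{L^2}^2\le2\alpha^*$ and $|\chi_Ju^5|\le|z|^5+\one_J|u|^5$. By Lemma \ref{LB} and \eqref{lin},
$$\|z\|_{S([t_0,t])}\lesssim\sqrt{\alpha^*}+\|z\|_{S([t_0,t])}^5\quad\text{for }t_0<t<T.$$
For $\alpha^*$ small, a continuity argument gives $z\in S([t_0,T))$. Hence
$$z_t+z_{xxx}=(F-\chi_Ju^5)_x+G,$$
with $F-\chi_Ju^5\in L^1_xL^2_t$ and $G\in L^1_tL^2_x$ on the whole interval $[t_0,T)$. The norms of these functions on $[t,T)$ tend to zero as $t\to T$. By \eqref{lin}, $e^{t\partial_x^3}z(t)$ is Cauchy in $L^2$ as $t\to T$, so $z(t)$ converges. Since $R$ is arbitrary, there is $u^*\in L^2$ such that
\begin{equation}\label{half}
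u(t)\to u^*\ \text{ in }L^2(x<R)\ \text{ as }t\to T,\quad\text{for every }R.
\end{equation}

\noindent{\bf Step 2. The escaping mass is at most $M_Q$.}
Let $\tilde u(t)$ be the left-hand side of \eqref{res}. By \eqref{MMc},
\begin{equation}\label{norm}
M(\tilde u(t))=M(u_0)-M_Q-2\int\varepsilon(t)Q\to M(u_0)-M_Q<\alpha^*.
\end{equation}
Let $\varphi=\phi_{(R,R+1)}$. In this step $t$ is close to $T$, and all estimates are uniform in $R$. By scaling,
$$\int\big[j_0(u)-j_0(\tilde u)\big]\varphi'=\frac1{\lambda^2}\int D(t,y)\,\varphi'(x(t)+\lambda y)\,dy,\qquad D=j_0(Q+\varepsilon)-j_0(\varepsilon).$$
Each term of $D$ contains a factor $Q$ or $Q'$, and $\varepsilon$ is bounded in $H^1$. Thus $\int|y||D|\,dy\lesssim1$. Moreover $\varepsilon\to0$ weakly in $H^1$, hence locally uniformly. By \eqref{Q}, it follows that $\int D\,dy\to\int j_0(Q)=M_Q$. Since $\lambda\to0$ and $\lambda^2x'\to1$, we conclude that
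$$\int\big[j_0(u)-j_0(\tilde u)\big]\varphi'=x'(t)\big[M_Q\varphi'(x(t))+o(1)\big]\quad\text{as }t\to T.$$

By \eqref{norm} and \eqref{mono}, $\int j_0(\tilde u)\varphi'\le C$. If $x(t)\notin[R-1,R+2]$, then $\int_R^{R+1}u^2\le M_Q/2$, and \eqref{mono} gives directly $\int j_0(u)\varphi'\le C$. Let $\delta>0$. From \eqref{kato} we get, for $t_0$ close enough to $T$ and all $t\in[t_0,T)$,
$$\frac d{dt}\int u^2\varphi\le M_Q\frac d{dt}\varphi(x(t))+\delta\,x'(t)\one_{[R-1,R+2]}(x(t))+C.$$
We integrate on $[t_0,T)$, using \eqref{half} and $x'>0$:
$$M(u_0)-\int(u^*)^2(1-\varphi)\le\int u^2(t_0)\varphi+M_Q+3\delta+C(T-t_0).$$
Letting $R\to\infty$, then $t_0\to T$, then $\delta\to0$, we find
\begin{equation}\label{ge}
M(u^*)\ge M(u_0)-M_Q.
\end{equation}

\noindent{\bf Step 3. Conclusion.}
By \eqref{half} and $x(t)\to+\infty$, we have $\tilde u(t)\rightharpoonup u^*$ in $L^2$. By \eqref{norm} and \eqref{ge}, $\lim M(\tilde u(t))\le M(u^*)$. So the convergence is strong, which is \eqref{res}, and $M(u^*)=M(u_0)-M_Q<\alpha^*$. The solution $v$ is global by the small data theory.
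\end{proof}

\subsection{Global weak solutions}

\begin{proof}[Proof of Theorem \ref{MT3}]
\noindent{\bf Step 1. Local smoothing.}
We claim that for all $T_0,R>0$,
\begin{equation}\label{smooth}
\sup_n\int_0^{T_0}\!\!\int_{|x|<R}(\partial_xu_n)^2<\infty.
\end{equation}
By \eqref{Mstar}, we can choose $0<\delta\le M_Q/20$ such that
$$m:=M(u_0)-M_Q+3\delta<\sqrt{3/5}\,M_Q.$$
Let $\sigma,A$ be given by Corollary \ref{CE}, and let $\tau_n$ be the largest $t\in[0,T_0]$ with $\sigma Y_n(t)\le A+2R$. The interval $[0,\tau_n]$ contributes at most $(A+2R)/\sigma$ to \eqref{smooth}. For $\tau_n<t\le T_0$ and $n$ large, \eqref{esc} gives $\int_{x<2R}u_n^2(t)\le m$. So the contribution of $[\tau_n,T_0]$ is bounded by means of \eqref{kato} and \eqref{mono}, with $J=(-2R,2R)$.

\smallskip
\noindent{\bf Step 2. Compactness.}
By \eqref{smooth} and the Gagliardo--Nirenberg inequality on $(-R,R)$, the sequence $u_n$ is bounded in $L^6_{\rm loc}([0,\infty)\times\R)$. By \eqref{theta}, $f_{\gamma_n}(u_n)$ is bounded in $L^{6/5}_{\rm loc}$. The equation then shows that the functions $t\mapsto\int u_n(t)g$ are locally equicontinuous for each $g\in C_0^\infty(\R)$. After extraction, $u_n(t)\rightharpoonup w(t)$ in $L^2$ for every $t$, and $w$ is weakly continuous.

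It follows that $u_n\to w$ locally in $L^2_tH^{-1}_x$. Interpolation with \eqref{smooth} gives convergence in $L^2_{\rm loc}$, hence in $L^p_{\rm loc}$ for $p<6$. We may also assume convergence almost everywhere. By \eqref{nl}, $w$ is a global weak solution, and $w=u$ on $[0,T)$ by \eqref{before}.

After a further extraction, $Y_n(t)$ converges in $[0,\infty]$ for all rational $t\ge0$. Let $T^*$ be the supremum of those $t$ for which the limit is finite. Then $T^*\ge T$, the sequence $Y_n(t)$ is bounded for $t<T^*$, and $Y_n(t)\to\infty$ for $t>T^*$.

\smallskip
\noindent{\bf Step 3. Proof of (1).}
Let
$$k(t)=1+\liminf_{n\to\infty}\|\partial_xu_n(t)\|_{L^2},\qquad\Sigma=\{t\in[0,T^*):k(t)=\infty\}.$$
By Fatou's lemma, $k\in L^2_{\rm loc}([0,T^*))$. Hence $w\in L^2_{\rm loc}([0,T^*),H^1)$ and $|\Sigma|=0$.

Let $t\in[0,T^*)\setminus\Sigma$ and $k=k(t)$. The function $k^{-1/2}u_n(t+k^{-3}s,k^{-1}y)$ solves \eqref{CPG} with $\gamma=\gamma_nk^{(q-5)/2}\to0$. Along a subsequence, its squared $H^1$ norm at $s=0$ is at most $M(u_0)+2$. By \eqref{lwp}, the corresponding subsequence of $u_n$ is bounded in $L^\infty_tH^1_x\cap S$ on the set $\{t'\ge0:|t'-t|\le\tau k^{-3}\}$, where $\tau$ depends only on $q$ and $M(u_0)$. This set is therefore disjoint from $\Sigma$. So $\Sigma$ is relatively closed, and
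\begin{equation}\label{rate}
k(t)\gtrsim\operatorname{dist}(t,\Sigma)^{-1/3}.
\end{equation}
Moreover $w(t)\in H^1$, and $w\in S$ near $t$. By the uniqueness recalled in Section \ref{S21}, $w$ is an $H^1$ solution near $t$.

We next compute its mass. The conservation laws give $\int|j_{\gamma_n}(u_n)|\lesssim1+\|\partial_xu_n\|_{L^2}^2$. So \eqref{kato}, with the weight $\phi_{(R,2R)}(|x|)$ and $R\ge1$, implies
$$\int_{|x|>2R}u_n^2(t)\le\int_{|x|>R}u_n^2(0)+\frac CR\big(t+Y_n(t)\big).$$
The right-hand side tends to zero as $R\to\infty$, uniformly in $n$. Thus a subsequence of $u_n(t)$ which is bounded in $H^1$ converges strongly in $L^2$, and $M(w(t))=M(u_0)$.

Finally, let $t_1<T^*$ and $\Sigma_1=\Sigma\cap[0,t_1]$. This is a compact set of measure zero. Take a maximal $2\rho$-separated subset of $\Sigma_1$, with $N_\rho$ points. By \eqref{rate},
$$N_\rho\,\rho^{1/3}\lesssim\int_{\operatorname{dist}(t,\Sigma_1)\le\rho}k^2(t)\,dt\to0\quad\text{as }\rho\to0.$$
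Since $\Sigma_1$ is covered by $N_\rho$ intervals of length $4\rho$, its $\frac13$-dimensional Hausdorff measure is zero.

\smallskip
\noindent{\bf Step 4. Proof of (2).}
Let $t_0>T^*$. Since $Y_n(t_0)\to\infty$ and $\delta$ is arbitrary in \eqref{esc}, we have
\begin{equation}\label{gone}
\liminf_{n\to\infty}\int_{x>b}u_n^2(t_0)\ge M_Q\quad\text{for every }b\in\R.
\end{equation}
Hence $M(w(t_0))\le M(u_0)-M_Q$. By weak continuity, this holds also at $t_0=T^*$.

Let $\epsilon_0,C_0$ be given by Proposition \ref{PS} for $v=0$ and $K=2M_Q$, and set $\alpha(q)=\epsilon_0^2$. Assume that $M(u_0)<M_Q+\alpha(q)$, and let $T^*<t_0<T_0$. For each large $L$, \eqref{gone} shows that $u_n$ satisfies \eqref{init} with $v=0$ and $\epsilon=\epsilon_0$ when $n$ is large. By \eqref{stab} and Fatou's lemma,
$$\|\one_{x<5L}\,w\|_{S([t_0,T_0])}\le C_0\epsilon_0.$$
Letting $L\to\infty$, $t_0\to T^*$ and $T_0\to\infty$, we get $w\in S([T^*,\infty))$. By Section \ref{S21}, $w$ is an $L^2$ solution on $[T^*,\infty)$.
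\end{proof}

\end{document}
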